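# Torsion of modular Jacobians over cyclotomic fields of odd conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M>1$ be odd and let $N$ be a multiple of $M$. We study the torsion of $J_1(N)$ over $\mathbb Q(\zeta_M)$ modulo the classes of cuspidal divisors defined over that field, and we determine its $l$-primary part for every prime $l\nmid M$. In particular, $J_1(2p)$ has a non-cuspidal point of $2$-power order over $\mathbb Q(\zeta_p)$ if and only if $p\equiv\pm1\pmod 8$. This answers a question of Najman–Nie–Wei–Zhu–Zou.

## 1. Introduction

Let $d\mid M\mid N$ be positive integers and put $K=\mathbb Q(\zeta_M)$. We write $X_1(d,N)$ for the projective curve over $K$ whose functions are the modular functions for $\Gamma(d)\cap\Gamma_1(N)$ with Fourier coefficients in $K$. For $d=1$ this is $X_1(N)$, and for $d=N$ it is $X(N)$. Let $J_1(d,N)$ be its Jacobian, and let $C_K(d,N)$ be the group of classes of $K$-rational divisors of degree $0$ supported on the cusps. By the Manin–Drinfeld theorem [Man, Dr], this is a subgroup of $J_1(d,N)(K)_{\rm tor}$.

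The question whether the cusps account for all the torsion was first studied over $\mathbb Q$. Mazur [Maz] proved Ogg's conjecture that they do for $J_0(p)$, and Yoo [Yoo] treated most primary parts for $J_0(N)$. For $J_1(p)$ the corresponding conjecture was made in [CES] and proved away from $2$ by Ohta [Oh]. It was extended to all levels in [DEHMZ]. Recently Najman, Nie, Wei, Zhu and Zou [NNWZZ] proved the conjectures for $J_0(N)$ and $J_1(N)$ in full, using the unbounded denominators theorem [CDT].

Over cyclotomic fields less is known. By [NNWZZ, Theorem 1.7], the groups $J_1(d,N)(K)_{\rm tor}$ and $C_K(d,N)$ have the same $l$-primary part when $l\nmid M\varphi(M)$. This excludes $l=2$ for every $M>1$, and there the equality can fail. For $p\equiv7\pmod 8$, the Jacobian $J_1(2p)$ has a non-cuspidal point of order $2$ over $\mathbb Q(\zeta_p)$ [NNWZZ, Theorem 17.1]. The same paper asks for which primes $p$ there is such a point of $2$-power order [NNWZZ, Question 18.3]. We compute the quotient at all primes not dividing $M$, for every odd $M$.

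**Theorem A** (Theorem 4.1). *Let $d\mid M\mid N$ with $M>1$ odd, and let $\omega$ be the number of primes dividing $M$. Put $Q=J_1(d,N)(K)_{\rm tor}/C_K(d,N)$. Then $Q[l^\infty]=0$ for every odd prime $l\nmid M$, and $Q[2^\infty]\simeq(\mathbb Z/2\mathbb Z)^{r}$, where*

$$r=\begin{cases}2^{\omega-1}-\omega&\text{if $N$ is odd,}\\ 2^\omega-\omega&\text{if $N$ is even and every prime dividing $M$ is }\equiv\pm1\pmod 8,\\ 2^\omega-\omega-1&\text{otherwise.}\end{cases}\tag{1.1}$$

When $N$ divides $2M$, every cusp is defined over $K$, so $C_K(d,N)$ is the whole cuspidal subgroup. Taking $M=p$ and $N=2p$ answers the question above.

**Corollary B.** *Let $p$ be an odd prime. Then $J_1(2p)(\mathbb Q(\zeta_p))$ contains a point of $2$-power order outside the cuspidal subgroup if and only if $p\equiv\pm1\pmod 8$. In that case the cuspidal points have index $2$ among the points of $2$-power order.*

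For $(M,N)=(7,14)$ we get $r=1$, in agreement with [NNWZZ, Proposition 17.15]. The first new prime in Corollary B is $17$. Primes congruent to $\pm3$ modulo $8$ contribute in pairs, so that $r=1$ for $(M,N)=(15,30)$. Theorem A does not cover even conductors $M$, nor the $l$-primary parts with $l\mid M$.

The proof takes the theorem of [NNWZZ] over $\mathbb Q$ as an input. We show that $\mathrm{SL}_2(\mathbb Q_p)$ acts trivially on the quotient $Q$ in the limit over levels. A connecting map $\boldsymbol\delta$ then embeds $Q[l^\infty]$ in a cohomology group of modular units, and we find its image.

Several of the ideas come from earlier work. Translations, inertia groups and cocycles of units are all used in [NNWZZ]. Our argument with translations is the one underlying the Kirillov model [BZ]. We control the units by the $q$-expansion method of Kubert–Lang [KL]. We also use the sign cohomology of the universal distribution, which goes back to Yamamoto, Sinnott and Kubert [Ku], and we compute it with Anderson's resolution [Ou].

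Sections 2 and 3 collect notation and background. Section 4 defines $\boldsymbol\delta$ and derives the main theorem from the results that follow it. We show that $\boldsymbol\delta$ is injective in Section 5, compute its target in Section 6, identify its source in Section 7, and determine its image in Section 8.

## 2. Notation

**Notation 2.1.** Throughout, $M>1$ is odd, $K=\mathbb Q(\zeta_M)$, and $\mu$ is the group of roots of unity of $K$. The set of primes dividing $M$ is $\mathcal P$, and $m$ is their product. We fix a prime $l\notin\mathcal P$ and put $W=\mathbb Q_l/\mathbb Z_l$. The letter $n$ denotes a positive integer prime to $M$.

We write $e(x)=e^{2\pi ix}$, and $q=e(z)$ for $z$ in the upper half-plane $\mathcal H$. The symbol $\doteq$ means equality up to a non-zero constant factor.

**Notation 2.2.** Let $G=\mathrm{SL}_2(\mathbb Z/m)=\prod_{p\in\mathcal P}G_p$, let $C=\{\pm1\}\subset G$, and let $\overline G=G/C$. Let $N_p\subset G_p$ be the group of upper unitriangular matrices, and put
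$$\varepsilon_p=1-\frac1p\sum_{g\in N_p}g\in\mathbb Z_l[G].$$
Right actions are turned into left actions by inversion. Since the conjugates of the $N_p$ generate $G$, an element $y$ of a $\mathbb Z_l[G]$-module satisfies
$$y\text{ is $G$-invariant}\iff\varepsilon_pgy=0\text{ for all }p\in\mathcal P,\ g\in G.\tag{2.1}$$

**Lemma 2.3.**

(a) *We have $H^i(G_p,\mathbb Z_l)=0$ for $1\le i\le3$. If $B$ is an $l$-primary torsion $G$-module, then $H^1(G,B^G)=H^2(G,B^G)=0$, and hence $H^1(G,B)\simeq H^1(G,B/B^G)$.*

(b) *We have $H^3(G,\mathbb Z/2)=\bigoplus_pH^3(G_p,\mathbb Z/2)$. Corestriction from $\pm N_p$ is an isomorphism onto $H^3(G_p,\mathbb Z/2)\simeq\mathbb Z/2$.*

*Proof.* The group $G_p$ is generated by elements of order $p$, and its Sylow subgroups are cyclic or generalised quaternion. So its abelianisation and its Schur multiplier have no $l$-part. The universal coefficient and Künneth formulas give (a) and the first assertion of (b).

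The $2$-primary Tate cohomology of $G_p$ has period $4$ [Sw]. By the projection formula, periodicity identifies corestriction in degree $3$ with corestriction in degree $-1$. With coefficients in $\mathbb Z/2$, the latter is the identity of $\mathbb Z/2$. ∎

## 3. $J_1(d,N)(K)_{\rm tor}$ and the cuspidal subgroup

### 3.1. The quotient as a Picard group

Let $X$ be a modular curve over a field $k$ of characteristic $0$, with a $k$-rational cusp and Jacobian $J$. Let $Y$ be the complement of the cusps, and let $C_k$ be the finite group of classes of $k$-rational cuspidal divisors of degree $0$. Then $\operatorname{Pic}(Y)=J(k)/C_k$, so
$$\operatorname{Pic}(Y)_{\rm tor}=J(k)_{\rm tor}/C_k.\tag{3.1}$$

**Theorem 3.1** ([NNWZZ, Theorem 1.2]). *For every $N$, each point of $J_1(N)(\mathbb Q)_{\rm tor}$ is the class of a $\mathbb Q$-rational cuspidal divisor of degree $0$. Here $X_1(N)$ has the model in which $\infty$ is rational.*

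### 3.2. Curves of varying level

We recall some facts from [Sh, Chapter 6]. The group $\mathrm{GL}_2(\mathbb A_f)$ acts on the field of modular functions of all levels with cyclotomic Fourier coefficients. A matrix $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ acts by $f\mapsto f\circ\gamma$. For $u\in\widehat{\mathbb Z}^\times$, the matrix $\operatorname{diag}(1,u)$ acts on the coefficients by $\zeta\mapsto\zeta^u$. The action preserves the integral closure $R$ of $\mathbb Q[j]$.

For an open subgroup $V\subset\prod_{p\in\mathcal P}\mathrm{GL}_2(\mathbb Z_p)$, let $Y(V,n)$ be the spectrum of the subring of $R$ fixed by
$$V\times\Big\{g\in\prod_{p\notin\mathcal P}\mathrm{GL}_2(\mathbb Z_p):\ g\equiv\begin{pmatrix}1&*\\0&*\end{pmatrix}\bmod n\Big\}.$$
We call $V$ *small* if it is a product of pro-$p$ groups $V_p\subset\mathrm{GL}_2(\mathbb Z_p)$.

Write $N=N'n$, where $n$ is the largest divisor of $N$ prime to $M$. The complement of the cusps in $X_1(d,N)$ is $Y(V,n)$ for the small group
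$$V=\Big\{g:\ g\equiv\begin{pmatrix}1&*\\0&*\end{pmatrix}\bmod N',\quad g_{12}\equiv0\bmod d,\quad\det g\equiv1\bmod M\Big\}.\tag{3.2}$$

**Definition 3.2.** Let $Y_n=Y(V_0,n)$, where $V_0=\{g:g\equiv1\bmod m,\ \det g\equiv1\bmod M\}$. This is the affine modular curve over $K$ for $\Gamma_n=\Gamma(m)\cap\Gamma_1(n)$. We denote its function field by $F_n$ and put
$$U_n=\mathcal O(Y_n)^\times,\qquad\overline U_n=U_n/K^\times,\qquad A_n=\operatorname{Pic}(Y_n)[l^\infty].$$
The index $n$ is omitted when it is fixed.

The group $G=\Gamma_1(n)/\Gamma_n$ acts on $Y_n$ over $K$, with quotient $Y_1(n)_K$. The action is faithful for $n\ge3$ and free for $n\ge4$. Its kernel is $C$ for $n\le2$.

If $n't\mid n$, then $\iota_tf(z)=f(tz)$ defines an embedding $\iota_t:F_{n'}\to F_n$. It comes from a map $Y_n\to Y_{n'}$, and it is compatible with the automorphism of $G$ given by conjugation by $\operatorname{diag}(t,1)$. We also write $\iota_t$ for the induced maps on Picard groups and on cohomology.

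**Lemma 3.3.** *The cusps of $Y_n$, regarded as closed points over $K$, form the $G$-set*
$$\big(\{\text{primitive vectors in }(\mathbb Z/m)^2\}\times\mathbb Z/n\big)/\pm1.$$
*The closed point given by the cusp $0$ is fixed by $C$. For $n\le2$ all cusps are $K$-rational.*

*Proof.* A cusp $x/y$ is determined by $\pm(x,y)$ modulo $mn$, where modulo $n$ we may add multiples of $y$ to $x$. The Galois group over $K$ multiplies $y$ by the units congruent to $1$ modulo $m$. Thus an orbit is determined, up to a common sign, by $(x,y)\bmod m$, the divisor $t=\gcd(y,n)$, and $x\in(\mathbb Z/t)^\times$. Finally $\bigsqcup_{t\mid n}(\mathbb Z/t)^\times\simeq\mathbb Z/n$, compatibly with signs. The cusp $0$ has $t=1$. ∎

### 3.3. Klein forms and Siegel functions

For $r\in\mathbb Q^2\setminus\mathbb Z^2$ and $w=e(r_1z+r_2)$, put
$$k_r=e\big(\tfrac{r_2(r_1-1)}2\big)\,q^{r_1(r_1-1)/2}(1-w)\prod_{i\ge1}\frac{(1-q^iw)(1-q^i/w)}{(1-q^i)^2},\qquad g_r=k_r\eta^2.$$
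We set $g_r=1$ for $r\in\mathbb Z^2$. The following properties are in [KL, Chapter 2] or follow directly from the product.

The Siegel function $g_r$ is a modular unit for some congruence subgroup. Up to a constant it depends only on $\pm r\bmod\mathbb Z^2$, and $g_r\circ\gamma\doteq g_{r\gamma}$ for $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Moreover
$$\prod_{b\in(p^{-1}\mathbb Z/\mathbb Z)^2}g_{r+b}\doteq g_{pr},\tag{3.3}$$
$$g_r(z)\doteq g_{(r_1/2,\,r_2)}(2z)\,g_{((r_1+1)/2,\,r_2)}(2z)\qquad(r\notin\mathbb Z^2).\tag{3.4}$$

The Klein form $k_r$ satisfies $k_r|_{-1}\gamma=k_{r\gamma}$ and $k_{-r}=-k_r$. For $s\in2\mathbb Z^2$ it satisfies $k_{r+s}=e((s_2r_1-s_1r_2)/2)k_r$. Hence, for $p\in\mathcal P$, the function $\kappa_a=k_{2a/p}^{\,p}$ depends only on $a\in\mathbb F_p^2\setminus\{0\}$. It has weight $-p$, has coefficients in $\mathbb Q(\zeta_p)$, vanishes nowhere on $\mathcal H$, and satisfies
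$$\kappa_a|\gamma=\kappa_{a\gamma},\qquad\kappa_{-a}=-\kappa_a.\tag{3.5}$$

## 4. The connecting map $\boldsymbol\delta$

Let $H$ be the kernel of $\operatorname{div}:F^\times\otimes W\to\operatorname{Div}(Y)\otimes W$. Its elements have the form $f\otimes\frac1k$, where $k$ is a power of $l$ and $\operatorname{div}f=kD$. Sending this element to $[D]$ gives an exact sequence
$$0\to U\otimes W\to H\to A\to0.$$
We obtain a connecting map
$$\boldsymbol\delta:A_n^G\longrightarrow\Xi_n:=H^1(G,U_n\otimes W),$$
compatible with the maps $\iota_t$. By Lemma 2.3(a) and the Bockstein isomorphism,
$$\Xi=H^2(G,U/\mu)[l^\infty]=H^1(G,\overline U\otimes W)=H^2(G,\overline U)[l^\infty].$$
Since $H\subset F^\times\otimes W$, we also have:
$$\text{every class in the image of $\boldsymbol\delta$ vanishes in }H^2(G,F^\times/\mu).\tag{4.1}$$

**Theorem 4.1.** *Let $d\mid M\mid N$. The $l$-primary part of $J_1(d,N)(K)_{\rm tor}/C_K(d,N)$ is trivial if $l$ is odd. If $l=2$, it is elementary abelian of the rank $r$ given in (1.1).*

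*Proof.* By (3.1), (3.2) and Proposition 7.1, this group is isomorphic to $A_n$, and $A_n=A_n^G$. By Proposition 5.1 it embeds in $\Xi_n$. Proposition 6.4 shows that $\Xi_n$ is trivial for odd $l$ and elementary abelian for $l=2$. The rank of the image is computed in Theorem 8.6. ∎

## 5. The kernel of $\boldsymbol\delta$

**Proposition 5.1.** *The map $\boldsymbol\delta$ is injective. For $n\le2$ this remains true after base change to $\overline{\mathbb Q}$.*

*Proof.* A class in the kernel is $[D]$, where $f\otimes\frac1k\in H^G$ and $\operatorname{div}f=kD$. Since $F^\times/\mu$ is torsion-free, there are unique $h_g\in F^\times/\mu$ with $h_g^k=gf/f$. They form a cocycle whose class is killed by $k$. By Lemma 2.3(a) it lifts to a cocycle in $F^\times$, and $\operatorname{div}h_g=gD-D$.

If $n\le2$, then $h_{-1}=\pm1$. The cocycle $g\mapsto g\kappa_a/\kappa_a$ takes values in $U$ and equals $-1$ at $g=-1$. Multiplying by it if necessary, we may assume that $h$ is a cocycle of $\overline G$. So Hilbert's Theorem 90 applies for every $n$, and we may replace $D$ by a linearly equivalent $G$-invariant divisor.

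Suppose that $n\ge4$. Then $D$ is the pullback of a divisor on $Y_1(n)_K$, and taking norms shows that the class of this divisor is torsion. The variety $J_1(n)$ has good reduction at the primes of $\mathcal P$, and their inertia groups generate $\operatorname{Gal}(K/\mathbb Q)$. Hence $J_1(n)(K)[l^\infty]=J_1(n)(\mathbb Q)[l^\infty]$. Theorem 3.1 gives $\operatorname{Pic}(Y_1(n)_K)[l^\infty]=0$, so $[D]=0$.

Suppose that $n\le3$. Then $Y_1(n)$ has trivial Picard group over any extension of $K$. Modulo principal divisors, $D$ is therefore a combination of the reduced fibres over the elliptic points. By the valence formula, each such fibre is the divisor on $Y$ of one of the following forms:
$$E_4,\ E_6\quad(n=1),\qquad2E_2(2z)-E_2(z)\quad(n=2),\qquad\sum_{x,y\in\mathbb Z}q^{x^2+xy+y^2}\quad(n=3).$$
If such a form $\phi$ has weight $w$, then $\phi^p\kappa_a^w\in F$ has divisor $p\operatorname{div}\phi$ on $Y$. Thus $p[D]=0$, and again $[D]=0$. ∎

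## 6. $l$-adic structure of the modular units

### 6.1. The universal distribution

Put $\Omega=(m^{-1}\mathbb Z/\mathbb Z)^2\times\mathbb Z/n$. We identify the first factor with $\prod_{p\in\mathcal P}\mathbb F_p^2$, and let $G$ act on it by right multiplication. Let $c$ be the involution $x\mapsto-x$ of $\Omega$.

**Definition 6.1.** Let $L$ be the free $\mathbb Z_l$-module on the symbols $[x,S]$, where $S\subset\mathcal P$ and $x\in\Omega$ has trivial $p$-component for all $p\in S$. We grade $L$ by $\#S$. For $p\in S$ put
$$d_p[x,S]=\sum_{b\in\mathbb F_p^2}[x+b,S\setminus\{p\}]-[px,S\setminus\{p\}].$$
The $d_p$ commute, so with the usual signs they make $L$ a complex. We set $\mathcal D=H_0(L)$, and write $[x]$ for the class of $[x,\emptyset]$. Let $\mathcal D^\pm$ be the kernel of $c\mp1$ on $\mathcal D$, and let $\mathcal D_0=\mathbb Z_l[\mathbb Z/n]$.

Let $\nu$ be the number of $j\in\mathbb Z/n$ with $2j=0$. Thus $\nu=1$ for odd $n$, and $\nu=2$ for even $n$. We write $\widehat H^i$ for the Tate cohomology of $\langle c\rangle$.

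**Lemma 6.2.**

(a) *The complex $L$ is a resolution of $\mathcal D$, and $\mathcal D$ is free over $\mathbb Z_l$.*

(b) *We have $\mathcal D^G=\mathcal D_0$ and $H^1(G,\mathcal D)=H^2(G,\mathcal D)=0$.*

(c) *If $l=2$, each $\widehat H^i(\mathcal D)$ is an $\mathbb F_2$-space of dimension $\nu2^{\omega-1}$ with trivial $G$-action. The map $\widehat H^0(\mathcal D_0)\to\widehat H^0(\mathcal D)$ is injective.*

*Proof.* We prove (a) and (b) by induction on $\omega$, starting from $m=1$. Fix $p\in\mathcal P$, and let $L'$ and $\mathcal D'$ be the objects attached to $m/p$. Then $L$ is the cone of $d_p:L'\to L'\otimes\mathbb Z_l[\mathbb F_p^2]$. On $H_0$ this map is injective with free cokernel, as one sees from the coefficient of any $b\ne0$. This proves (a) and gives exact sequences
$$0\to\mathcal D'\xrightarrow{d_p}\mathcal D'\otimes\mathbb Z_l[\mathbb F_p^2]\to\mathcal D\to0,\qquad0\to\mathcal D'\to\mathcal D\to\mathcal D'\otimes I_p\to0.\tag{6.1}$$
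Here $I_p$ is the quotient of $\mathbb Z_l[\mathbb F_p^2\setminus\{0\}]$ by the sum of its basis vectors.

The module $\mathbb Z_l[\mathbb F_p^2\setminus\{0\}]$ is induced from a group of order $p$, so it is projective over $\mathbb Z_l[G_p]$. By Lemma 2.3(a), $H^i(G_p,I_p)=0$ for $i\le2$. Hence $H^i(G,\mathcal D)=H^i(G/G_p,\mathcal D')$ for $i\le2$, which proves (b).

For (c), the symbols $[x,S]$ with $2x\ne0$ span a subcomplex of free $\mathbb Z_2[c]$-modules. The quotient has basis $[(0,j),S]$ with $2j=0$. Its differential is zero, and both $G$ and $c$ act trivially on it. Therefore
$$\widehat H^i(\mathcal D)\simeq\bigoplus_{2j=0}\ \bigoplus_{S\subset\mathcal P}\widehat H^{i+\#S}(\mathbb Z_2).\tag{6.2}$$
The terms with $S=\emptyset$ form $\widehat H^i(\mathcal D_0)$, and (c) follows. ∎

### 6.2. Comparison with the units

For $x=(a,j)\in\Omega$ put
$$s_x(z)=g_{(a_1+j/n,\ na_2)}(nz).$$
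Then $s_{-x}\doteq s_x$, and $s_x\circ\gamma\doteq s_{x\gamma}$ for $\gamma\in\Gamma_1(n)$. In particular, $\Gamma_n$ acts on $s_x$ through a character with congruence kernel. After scaling, $s_x$ has coefficients in $K$, so it defines an element of $\overline U\otimes\mathbb Q$.

Let $\theta[x]$ be the projection of $s_x$ to the sum of the non-trivial $G$-isotypic components of $\overline U\otimes\mathbb Q_l$. By (3.3) this defines a $G$-map $\theta$ on $\mathcal D$, and $\theta c=\theta$. Write $\overline U_l=\overline U\otimes\mathbb Z_l$.

**Proposition 6.3.** *For each $p\in\mathcal P$, the map $\frac12\theta$ is an isomorphism $\varepsilon_p\mathcal D^+\to\varepsilon_p\overline U_l$.*

*Proof.* Put $P_p=\varepsilon_p\mathbb Z_l[\mathbb F_p^2]$. It consists of the functions of $(a_1,a_2)$ that are supported on $a_1\ne0$ and have sum zero over $a_2$ for each $a_1$. Let $P_p^+$ be the part in which $a_1$ lies in a fixed set of representatives of $\mathbb F_p^\times/\pm1$.

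By (6.1) we have $\varepsilon_p\mathcal D=\Lambda\oplus c\Lambda$, where $\Lambda=\mathcal D'\otimes P_p^+$. Thus $1+c$ identifies $\Lambda$ with $\varepsilon_p\mathcal D^+$. We must show that $\theta$ maps $\Lambda$ isomorphically onto $\varepsilon_p\overline U_l$.

**Step 1: integrality.** At each prime $p'\in\mathcal P$, the closure of $\Gamma_n$ is a pro-$p'$ group. Hence the $l$-part of a congruence character of $\Gamma_n$ extends to $\Gamma_1(n)$. For $\gamma\in\Gamma_1(n)$, the function $(s_x\circ\gamma)/s_x$ therefore transforms under $\Gamma_n$ by a character of order prime to $l$. So it lies in $\overline U_l$, and $\theta(\Lambda)\subset\varepsilon_p\overline U_l$.

**Step 2: ranks.** By (6.1) and Lemma 3.3, $\mathcal D^+\otimes\mathbb Q_l$ is isomorphic to the permutation representation on the closed cusps. By the Manin–Drinfeld theorem, the latter is $(\overline U\otimes\mathbb Q_l)\oplus\mathbb Q_l$. So $\Lambda$ and $\varepsilon_p\overline U_l$ have the same rank.

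**Step 3: injectivity modulo $l$.** Suppose that the kernel $Z$ of $\Lambda/l\to\overline U/l$ is non-zero. It is stable under $N_p$ and under $G_{p'}$ for $p'\ne p$. It is also stable under $(\mathbb Z/m)^\times$ acting by multiplication on $a_2$, since this corresponds to the Galois action on Fourier coefficients.

Choose a maximal set $S\subset\mathcal P$ containing $p$ such that $Z_S=\big(\prod_{p'\in S}\varepsilon_{p'}\big)Z$ is non-zero. Let $m_S$ be the product of the primes in $S$. For $p'\notin S$, the group $N_{p'}$ acts trivially on $Z_S$, and hence so does $G_{p'}$. By (6.1) and Lemma 6.2(b) for $m/m_S$,
$$Z_S\subset\Big(\mathcal D_0\otimes P_p^+\otimes\bigotimes_{p'\in S\setminus\{p\}}P_{p'}\Big)\big/l.$$

The group $(\mathbb Z/m_S)^\times$ acts simply transitively on the characters of $\prod_{p'\in S}N_{p'}$ that are non-trivial on every factor. So $Z_S$ contains a non-zero vector fixed by this group. Such a vector is the reduction of
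$$\sum_{a_1,j}\lambda(a_1,j)\sum_{a_2}\varrho(a_2)\,[(a_1,a_2),j],\qquad\varrho(a_2)=\sum_{t\mid m_S,\ ta_2=0}\operatorname{Möb}(t)\frac{m_S}{t}.$$
Here Möb is the Möbius function, and the $\lambda(a_1,j)$ are integers. The element $a_2$ runs over $m_S^{-1}\mathbb Z/\mathbb Z$. The element $a_1$ has exact order $m_S$, and its $p$-component is one of the chosen representatives.

Let $f$ be the corresponding product of the $s_x$, and put $X=q^{1/m_S}$. After division by its leading term, the product expansion of $f$ is
$$\prod_{\substack{k\ge1\\(k,m_S)=1}}\ \prod_{t\mid m_S}(1-X^{kt})^{\lambda_k\operatorname{Möb}(t)m_S/t}.\tag{6.3}$$
Here $\lambda_k=\lambda(a_1,j)$ for the unique pair with $k/(m_Sn)\equiv\pm(a_1+j/n)\bmod\mathbb Z$.

By the definition of $Z$, we have $f^h\doteq u^l$ with $u\in U$ and $l\nmid h$. Divided by its leading term, $u$ is then a series in $\mathbb Q[[X]]$. Its denominators are bounded [Sh, Theorem 3.52], so by Gauss's lemma it lies in $1+X\mathbb Z[[X]]$. Such a series is uniquely a product of integer powers of the $1-X^k$. Hence $l$ divides all the exponents in (6.3), and so it divides every $\lambda_k$. This contradicts the choice of the vector. ∎

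**Proposition 6.4.** *The map $\frac12\theta$ induces an isomorphism*
$$(\mathcal D^+\otimes W)/(\mathcal D^+\otimes W)^G\simeq(\overline U\otimes W)/(\overline U\otimes W)^G.\tag{6.4}$$
*If $l$ is odd, then $\Xi_n=0$. If $l=2$, then $\Xi_1\simeq(\mathbb Z/2)^{2^{\omega-1}}$, and the maps*
$$\iota_n:\Xi_1\to\Xi_n\quad(n\text{ odd}),\qquad(\iota_n,\iota_{n/2}):\Xi_1\oplus\Xi_1\to\Xi_n\quad(n\text{ even})$$
*are isomorphisms.*

*Proof.* Let $y\in\mathcal D^+\otimes\mathbb Q_l$. By (2.1) and Proposition 6.3, $y$ is invariant modulo $\mathcal D^+$ if and only if $\frac12\theta(y)$ is invariant modulo $\overline U_l$. The non-trivial isotypic components of $\overline U\otimes\mathbb Q_l$ are generated over $\mathbb Q_l[G]$ by the $\varepsilon_p\overline U_l$. This proves (6.4).

Lemma 2.3(a) now gives $\Xi_n\simeq H^2(G,\mathcal D^+)$. For odd $l$, this is a direct summand of $H^2(G,\mathcal D)=0$.

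Let $l=2$. By Lemma 6.2(b), we have $H^2(G,\mathcal D^+)\simeq H^1(G,(1-c)\mathcal D)$. Consider the exact sequence
$$(\mathcal D^-)^G\to\widehat H^1(\mathcal D)\to H^1(G,(1-c)\mathcal D)\to H^1(G,\mathcal D^-).$$
The first map is zero, because $(\mathcal D^-)^G=(1-c)\mathcal D_0$. The last group is
$$((1+c)\mathcal D)^G/(1+c)\mathcal D_0=\ker\big(\widehat H^0(\mathcal D_0)\to\widehat H^0(\mathcal D)\big)=0.$$
Thus $\Xi_n\simeq\widehat H^1(\mathcal D)$, naturally in $\mathcal D$.

By (3.4), the maps $\iota_n$ and $\iota_{n/2}$ are induced by
$$[a]\mapsto[(a_1,a_2/n),0],\qquad[a]\mapsto[(a_1/2,a_2/n),0]+[(a_1/2,a_2/n),n/2],$$
where the divisions are taken in $m^{-1}\mathbb Z/\mathbb Z$. The same formulas define maps of the complexes $L$. The remaining assertions follow from (6.2). ∎

## 7. The action of $G$ on the torsion

**Proposition 7.1.** *Let $V$ be a small group with $\det V=\det V_0$. Then $\operatorname{Pic}(Y(V,n))[l^\infty]\simeq A_n$, and $G$ acts trivially on $A_n$. In particular,*
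$$\dim_{\mathbb F_l}\operatorname{Pic}(Y(V,n))[l]\le2^\omega.\tag{7.1}$$

*Proof.* The bound (7.1) follows from the other assertions and Propositions 5.1 and 6.4. Every small group has the determinant of $V_0$ for some $M$ with set of primes $\mathcal P$, so the bound will hold for all small groups. We argue by induction on $\omega$, for all $M$ and $n$ at once. When $\mathcal P$ is empty, (7.1) holds by Theorem 3.1.

Let $A_\infty$ be the direct limit of the groups $\operatorname{Pic}(Y(V,n))[l^\infty]$ over the small $V$. It carries a smooth action of $\prod_{p\in\mathcal P}\mathrm{GL}_2(\mathbb Q_p)$. The coverings in this system have degree prime to $l$. Pullback and norm therefore give
$$\operatorname{Pic}(Y(V,n))[l^\infty]=A_\infty^V$$
for every small $V$. It suffices to prove that each $\mathrm{SL}_2(\mathbb Q_p)$ acts trivially on $A_\infty$, since then $A_\infty^V$ depends only on $\det V$.

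Fix $p\in\mathcal P$, and write $\tau(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $h(u)=\operatorname{diag}(1,u)$ in $\mathrm{GL}_2(\mathbb Q_p)$. The conjugates of $\tau(\mathbb Q_p)$ generate $\mathrm{SL}_2(\mathbb Q_p)$. Suppose that $\tau(\mathbb Q_p)$ acts non-trivially on $A_\infty$. As $l\ne p$, it then moves some vector $v\in B:=A_\infty[l]\otimes\overline{\mathbb F}_l$.

Extending characters one step at a time, we find a non-trivial smooth character $\psi$ of $\mathbb Q_p$ with the following property: for all large $k$, the projection of $v$ to the $\psi$-eigenspace of $\tau(p^{-k}\mathbb Z_p)$ is non-zero. After applying a power of $h(p)$, we may assume that $\ker\psi=\mathbb Z_p$.

Take $k$ so large that $h(1+p^k\mathbb Z_p)$ fixes $v$, and let $w$ be this projection. Then $w$ is fixed by $\tau(\mathbb Z_p)$ and by $h(1+p^k\mathbb Z_p)$. For $i\ge0$ put
$$w_i=\sum_{u\in(\mathbb Z/p^k)^\times}h(u)h(p^i)w.$$
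The summands lie in distinct eigenspaces, so $w_i\ne0$. Moreover, $w_i$ is fixed by $\tau(p^{-i}\mathbb Z_p)$ and has average zero over $\tau(p^{-i-1}\mathbb Z_p)$. Hence the $w_i$ are linearly independent.

Now take finitely many indices $i$. For some $s\ge k$ and some small group $V'$ for $\mathcal P\setminus\{p\}$, all the corresponding vectors $h(p^i)w$ are fixed by the small group
$$V'\times\Big\{g\in\mathrm{GL}_2(\mathbb Z_p):\ g\equiv\begin{pmatrix}1&*\\0&*\end{pmatrix}\bmod p^s,\quad\det g\equiv1\bmod p^k\Big\}.$$
The associated curve is a Galois cover of $Y(V',p^sn)$ with group $(\mathbb Z/p^k)^\times$, and $w_i$ is the pullback of the norm of $h(p^i)w$. So these $w_i$ all lie in the image of $\operatorname{Pic}(Y(V',p^sn))[l]\otimes\overline{\mathbb F}_l$. By induction this space has dimension at most $2^{\omega-1}$. Taking more than $2^{\omega-1}$ indices gives a contradiction. ∎

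## 8. The image of the map $\boldsymbol\delta$

In this section $l=2$.

### 8.1. An obstruction from Klein forms

The $2$-part of $\mu$ is $\{\pm1\}$. The sequence $1\to\mu\to U\to U/\mu\to1$ therefore gives a map
$$\partial:\Xi_n\to H^3(G,\mathbb Z/2)\simeq(\mathbb Z/2)^\omega.$$
It factors through $H^2(G,F^\times/\mu)$, so (4.1) gives
$$\boldsymbol\delta(A_n)\subset\ker\partial.\tag{8.1}$$
We have $\partial\iota_t=\partial$, because conjugation by $\operatorname{diag}(t,1)$ preserves each $G_p$.

Let $\Sigma_p=(\mathbb F_p^2\setminus\{0\})/\pm1$. By Shapiro's lemma, the group
$$H^1(G,W[\Sigma_p])=H^2(G,\mathbb Z[\Sigma_p])[2^\infty]$$
has order $2$. Its generator $\chi_p$ corresponds to the sign by which the stabiliser of $\pm a$ acts on $a$.

By (6.4), the family $a\mapsto g_{2a/p}$ defines a $G$-map from $W[\Sigma_p]$ to $\overline U_1\otimes W$ modulo invariants. We let $\xi_p\in\Xi_1$ be the image of $\chi_p$.

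Likewise, a family $(v_a)_{a\in\Sigma_p}$ in $F^\times/\mu$ that is permuted by $G$ sends $\chi_p$ to a class in $H^1(G,F^\times\otimes W)$. By Lemma 2.3(a), this class depends only on the images of the $v_a$ in $F^\times\otimes\mathbb Q$ modulo invariants.

**Lemma 8.1.** *The class $\partial\xi_p$ is the generator of $H^3(G_p,\mathbb Z/2)$.*

*Proof.* We may compute in $F_4\supset F_1$. Let $\vartheta=\sum_{i\in\mathbb Z}q^{i^2}$, so that $\vartheta^2$ has weight $1$ on $\Gamma_1(4)$. Put $v_a=\kappa_a\vartheta^{2p}\in F_4^\times$. A power of $v_a/g_{2a/p}^p$ is $G$-invariant and $p$ is odd. So the family $(v_a)$ defines the image of $\xi_p$.

By (3.5), the $v_a$ are permuted by $G$ through $G_p$, and $v_{-a}=-v_a$. Take $a=(0,1)$, whose class in $\Sigma_p$ has stabiliser $\pm N_p$ in $G_p$. The image of $\xi_p$ is the inflation of $\operatorname{cor}(\chi\cup v_a)$, where $\chi\in H^2(\pm N_p,\mathbb Z)$ has order $2$.

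The coboundary of $v_a\in H^0(\pm N_p,F_4^\times/\mu)$ is the sign character $\operatorname{sgn}$. Hence $\partial\xi_p$ is the inflation of $\operatorname{cor}(\chi\cup\operatorname{sgn})$. Since $\chi\cup\operatorname{sgn}$ generates $H^3(\pm N_p,\mathbb Z/2)$, Lemma 2.3(b) concludes the proof. ∎

### 8.2. Construction of torsion points

For $n\le2$, let $J$ be the Jacobian of the compactification of $Y_n$.

**Lemma 8.2.** *For $n\le2$ we have $J(\overline{\mathbb Q})[2^\infty]^G=0$.*

*Proof.* An invariant point of order $2$ gives a non-zero $G$-invariant homomorphism $\Gamma_n\to\mathbb Z/2$ that vanishes on parabolic elements. It extends to $\Gamma_1(n)$, since $H^2(G,\mathbb Z/2)=0$.

The group $\Gamma_1(n)$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$. Their $m$-th powers are parabolic elements of $\Gamma_n$, and $m$ is odd. So the extension is zero, a contradiction. ∎

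**Proposition 8.3.** *Let $n\le2$ and $\xi\in\Xi_n$. Suppose that $\partial\xi=0$, and that $\xi$ restricts to zero in $H^2(C,\overline U)=\overline U/2\overline U$. Then $\xi\in\boldsymbol\delta(A_n)$.*

*Proof.* Let $Y'$, $F'$ and $U'$ be the curve, its function field and its unit group over $\overline{\mathbb Q}$. All cusps are $K$-rational, so $U'/\overline{\mathbb Q}^\times=\overline U$.

**Step 1: a torsion class over $\overline{\mathbb Q}$.** As $\partial\xi=0$, the class $\xi$ lifts to $H^2(G,U')$. The lift restricts to zero in $H^2(C,U')=\overline U/2\overline U$. We also have $H^1(\overline G,H^1(C,U'))=\operatorname{Hom}(\overline G,\pm1)=0$. By the Hochschild–Serre spectral sequence, the lift is therefore inflated from a $2$-cocycle of $\overline G$.

By Tsen's theorem, this cocycle is the coboundary of a cochain $h_g\in F'^\times$. Then $g\mapsto\operatorname{div}h_g$ is a $1$-cocycle in the permutation module $\operatorname{Div}(Y')$. So $\operatorname{div}h_g=gD-D$ for some divisor $D$.

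The class of $D$ is invariant and $\operatorname{Pic}(Y'/G)=0$, so this class is torsion. Replacing $h$ by an odd power, we may assume that $kD=\operatorname{div}f$ with $k$ a power of $2$. The class $\boldsymbol\delta[D]$ is represented by
$$g\mapsto\frac{gf}{f\,h_g^k}\otimes\frac1k.$$
The Bockstein of this cocycle is the inverse of the coboundary of $h$. Hence $\boldsymbol\delta[D]=-\xi=\xi$.

**Step 2: descent to $K$.** Represent $[D]$ by a point $x\in J(\overline{\mathbb Q})[2^\infty]$, and let $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$. For $g\in G$ the point $gx-x$ is cuspidal, and so it is fixed by $\sigma$. Since $g$ and $\sigma$ commute, $\sigma x-x$ is $G$-invariant. It is zero by Lemma 8.2. Thus $x\in J(K)$, and its class in $A_n$ maps to $\xi$. ∎

**Proposition 8.4.** *We have $\boldsymbol\delta(A_1)=\ker(\partial|_{\Xi_1})$. Hence $\Xi_1=\boldsymbol\delta(A_1)\oplus\bigoplus_p\langle\xi_p\rangle$, and $A_1$ has rank $2^{\omega-1}-\omega$.*

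*Proof.* Let $\xi\in\Xi_1$ with $\partial\xi=0$, and lift $\xi$ to $H^2(G,U')$ as above. Its restriction to $C$ is $\chi\cup\rho$, where $\chi$ generates $H^2(C,\mathbb Z)$ and $\rho\in U'$. Since $C$ is central, $\rho$ is $G$-invariant modulo squares. By Proposition 8.3 it suffices to show that $\rho$ is a square.

Inflate the lift to $\mathrm{SL}_2(\mathbb Z)$, and apply the connecting map of the exponential sequence
$$0\to\mathbb Z\to\mathcal O(\mathcal H)\to\mathcal O(\mathcal H)^\times\to1.$$
The result lies in $H^3(\mathrm{SL}_2(\mathbb Z),\mathbb Z)=0$. On the other hand, let $\Pi=C\times\big\langle\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)\big\rangle$. The restriction of the result to $\Pi$ is the cup product of $\chi$ with the homomorphism given by the winding number of $\rho$. This is $\operatorname{ord}_\infty\rho$ times the generator of $H^3(\Pi,\mathbb Z)=\mathbb Z/2$.

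So $\operatorname{ord}_\infty\rho$ is even. As $G$ is transitive on the cusps, $\rho$ has even order at every cusp. The class of $\frac12\operatorname{div}\rho$ in $J$ is then an invariant $2$-torsion point. It vanishes by Lemma 8.2, so $\rho$ is a square.

The remaining assertions follow from (8.1), Lemma 8.1 and Proposition 6.4. ∎

### 8.3. Even levels

For even $n$ and $T\subset\mathcal P$, put
$$\beta_p=\iota_{n/2}\xi_p-\iota_n\xi_p\in\Xi_n,\qquad\beta_T=\sum_{p\in T}\beta_p.$$
These classes lie in the kernel of $\partial$.

**Proposition 8.5.** *The class $\beta_T$ lies in $\boldsymbol\delta(A_n)$ if and only if $T$ contains an even number of primes congruent to $\pm3$ modulo $8$.*

*Proof.* For $p\in\mathcal P$ and $a\in\mathbb F_p^2\setminus\{0\}$, put
$$u_a(z)=\frac{\kappa_{(a_1,\,na_2/2)}(nz/2)}{\kappa_{(a_1,\,na_2)}(nz)}\in U_n.$$
By (3.5) we have $u_{-a}=u_a$, and $u_a\circ\gamma=u_{a\gamma}$ for $\gamma\in\Gamma_1(n)$. This family sends $\chi_p$ to $\beta_p$.

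The restriction of $\chi_p$ to $C$ is $\sum_a[a]\in H^2(C,\mathbb Z[\Sigma_p])=\mathbb F_2[\Sigma_p]$. So the restriction of $\beta_p$ to $C$ is represented by the product of the $u_a$. By (3.3), this product is an eta quotient:
$$\prod_{a\in\Sigma_p}u_a\doteq y^{e_p},\qquad y=\left(\frac{\eta(nz)}{\eta(nz/2)}\right)^{24},\qquad e_p=\frac{p(p^2-1)}{24}.$$
The integer $e_p$ is odd exactly when $p\equiv\pm3\pmod8$. Put $e_T=\sum_{p\in T}e_p$.

Suppose that $e_T$ is even. For $n=2$, the class $\beta_T$ lies in $\boldsymbol\delta(A_2)$ by Proposition 8.3. Applying $\iota_{n/2}:F_2\to F_n$ gives the result for every even $n$.

Suppose that $e_T$ is odd. By Lemma 3.3, the valuation $\operatorname{ord}_0$ of $F_n$ at the cusp $0$ is $C$-invariant. It therefore induces a map
$$H^2(G,F_n^\times/\mu)\to H^2(C,\mathbb Z)=\mathbb Z/2.$$
The cusp $0$ has width $mn$, and the expansion of $y(-1/z)$ begins with a multiple of $q^{-1/n}$. So $\operatorname{ord}_0y=-m$, and $\beta_T$ maps to $-me_T\not\equiv0\pmod2$. By (4.1), $\beta_T$ is not in the image of $\boldsymbol\delta$. ∎

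**Theorem 8.6.** *For odd $n$, the group $\boldsymbol\delta(A_n)$ has rank $2^{\omega-1}-\omega$. For even $n$, it has rank $2^\omega-\omega$ if every $p\in\mathcal P$ is congruent to $\pm1$ modulo $8$, and rank $2^\omega-\omega-1$ otherwise.*

*Proof.* For odd $n$, Propositions 6.4 and 8.4 show that the kernel of $\partial$ on $\Xi_n$ is $\iota_n\boldsymbol\delta(A_1)$. This is contained in $\boldsymbol\delta(A_n)$, and it equals $\boldsymbol\delta(A_n)$ by (8.1).

For even $n$, the same propositions and Lemma 8.1 give
$$\ker(\partial|_{\Xi_n})=\iota_n\boldsymbol\delta(A_1)\oplus\iota_{n/2}\boldsymbol\delta(A_1)\oplus\bigoplus_{p\in\mathcal P}\langle\beta_p\rangle,$$
where each $\beta_p$ has order $2$. The first two summands lie in $\boldsymbol\delta(A_n)$ and have total rank $2^\omega-2\omega$.

By Proposition 8.5, $\boldsymbol\delta(A_n)$ contains the whole of the last summand if every $p\in\mathcal P$ is congruent to $\pm1$ modulo $8$. Otherwise it meets that summand in a subgroup of index $2$. Together with (8.1), this gives the stated ranks. ∎

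## References

[BZ] I. N. Bernstein and A. V. Zelevinsky, *Representations of the group GL(n,F) where F is a non-archimedean local field*, Russian Math. Surveys 31 (1976).

[CDT] F. Calegari, V. Dimitrov and Y. Tang, *The unbounded denominators conjecture*, J. Amer. Math. Soc. 38 (2025).

[CES] B. Conrad, B. Edixhoven and W. Stein, *$J_1(p)$ has connected fibers*, Doc. Math. 8 (2003).

[DEHMZ] M. Derickx, A. Etropolski, M. van Hoeij, J. S. Morrow and D. Zureick-Brown, *Sporadic cubic torsion*, Algebra Number Theory 15 (2021).

[Dr] V. G. Drinfeld, *Two theorems on modular curves*, Funct. Anal. Appl. 7 (1973).

[KL] D. S. Kubert and S. Lang, *Modular Units*, Springer, 1981.

[Ku] D. S. Kubert, *The $\mathbb Z/2\mathbb Z$ cohomology of the universal ordinary distribution*, Bull. Soc. Math. France 107 (1979).

[Man] Yu. I. Manin, *Parabolic points and zeta functions of modular curves*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).

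[Maz] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).

[NNWZZ] F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, *Rational torsion of modular Jacobians*, preprint (2026), arXiv:2612.16634.

[Oh] M. Ohta, *Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties*, J. Math. Soc. Japan 65 (2013).

[Ou] Y. Ouyang, *Group cohomology of the universal ordinary distribution*, with an appendix by G. W. Anderson, J. Reine Angew. Math. 537 (2001).

[Sh] G. Shimura, *Introduction to the Arithmetic Theory of Automorphic Functions*, Princeton University Press, 1971.

[Sw] R. G. Swan, *The $p$-period of a finite group*, Illinois J. Math. 4 (1960).

[Yoo] H. Yoo, *The rational torsion subgroup of $J_0(N)$*, Adv. Math. 426 (2023).
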